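\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SC}{{\mathcal{C}_{ot}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SU}{{\mathcal{U}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Map}{\operatorname{Map}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{h--principle for Overtwisted Contact Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D10. Secondary: 57R30.}
\keywords{contact structures, foliations, h--principle, compact leaves.}

\begin{abstract}
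We study contact foliations with overtwisted leaves on a closed manifold, in any dimension and codimension, without fixing any overtwisted disk. They satisfy the complete h--principle if there are no compact leaves and, more generally, whenever each compact leaf does. In codimension one, a single non--compact leaf suffices to classify them up to isotopy, and we compute the higher obstructions in terms of the compact leaves.
\end{abstract}
\maketitle

A contact foliation is a foliation whose leaves carry a smoothly varying contact structure. This article concerns the classification of those with overtwisted leaves. Its conclusion is that any rigidity they display comes from the compact leaves.

Casals, del Pino and Presas \cite{CPP} proved that every foliated almost contact structure on a cooriented codimension--1 foliation of a closed oriented 4--fold is homotopic to a contact foliation, and that the same holds in families. They noted that no flexible class was known on which their theorem becomes a classification. Borman, Eliashberg and Murphy \cite[Theorems 1.5 and 1.6]{BEM} extended existence to all dimensions and codimensions. They also proved a complete h--principle for the structures that share a \emph{fixed overtwisted basis}: finitely many disjoint transverse families of overtwisted balls which meet every leaf.

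A basis is additional data. Overtwisted leaves need not provide one, because the families must be disjoint. Nor can it simply be forgotten: by a theorem of Chekanov and Vogel \cite{Vo}, the h--principle without a fixed disk fails already on $\S^3$. For a single closed manifold, Taylor \cite{Ta} showed that the inclusion into the formal space has a homotopy section. Fern\'andez \cite{Fe} proved that it is a weak equivalence for the class of strongly overtwisted 3--folds.

Throughout, $V$ is a closed connected manifold and $\SF$ is a smooth foliation with oriented leaves of dimension $2n+1\geq3$. Contact structures are positive and cooriented. Consider the inclusion
$$\iota:\SC(V,\SF)\longrightarrow\SA(V,\SF)$$
of the contact foliations with all leaves overtwisted into the foliated almost contact structures. For a compact leaf $L$, let $\iota_L:\SC(L)\longrightarrow\SA(L)$ be the corresponding inclusion. A map is $m$--connected if it is bijective on $\pi_k$ for $k<m$ and surjective on $\pi_m$; the map $\iota_L$ is always 1--connected. The \emph{transverse dimension} of a union of leaves is the largest topological dimension of its intersection with a transversal. It is $-1$ for the empty set.

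\begin{theorem}\label{thm:main}
Let $\delta$ be the transverse dimension of the union of the compact leaves of $\SF$.
\begin{enumerate}
\item[a.] If $\SF$ has no compact leaves, then $\iota$ is a weak homotopy equivalence.
\item[b.] If $\iota_L$ is $m$--connected for every compact leaf $L$, where $1\leq m\leq\infty$, then $\iota$ is $(m-\delta)$--connected. In particular, the complete h--principle holds for $\SF$ whenever it holds for its compact leaves.
\end{enumerate}
\end{theorem}

For instance, for an irrational linear foliation of codimension one on $\mathbb{T}^4$, the space $\SC$ has the weak homotopy type of $\Map(\mathbb{T}^4,\S^2)$. Part b. can also be applied to one component of $\SA(V,\SF)$ at a time, with the hypothesis imposed only on the components of $\SA(L)$ to which it restricts. By \cite{Fe}, the complete h--principle therefore holds on any component whose compact leaves are strongly overtwisted 3--folds.

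Homotopic contact foliations are isotopic along the leaves \cite[Remark 1.7]{BEM}. The case $m=1$ thus gives a classification with no contact--topological hypothesis on the compact leaves.

\begin{corollary}\label{cor:count}
Suppose that $\SF$ has at most countably many compact leaves. Then each homotopy class of foliated almost contact structures contains a contact foliation with overtwisted leaves, and it is unique up to isotopy.
\end{corollary}

In codimension one there is an exact answer. Let $Z$ be the union of the compact leaves.

\begin{theorem}\label{thm:one}
Suppose that $\SF$ is cooriented, has codimension one, and has at least one non--compact leaf. Then $\iota$ is $1$--connected, so the conclusion of Corollary \ref{cor:count} holds. For $\xi\in\SC(V,\SF)$ and $k\geq2$, the groups $\pi_k(\SA(L),\SC(L);\xi|_L)$ form a local system $\Pi_k$ over the space $Z/\SF$ of compact leaves, and restriction is an isomorphism
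$$\pi_k(\SA(V,\SF),\SC(V,\SF);\xi)\cong H^0(Z/\SF;\Pi_k).$$
This group vanishes if and only if $\pi_k(\SA(L),\SC(L);\xi|_L)=0$ for every compact leaf $L$.
\end{theorem}

The only cooriented codimension--1 foliations excluded are the fibrations over the circle. Hence, in the setting of \cite{CPP} and apart from fibrations, the isotopy classes of contact foliations with overtwisted leaves are exactly the homotopy classes of oriented plane fields tangent to $\SF$. The exception is necessary, as follows from \cite{Vo}.

\begin{proposition}\label{prop:sharp}
On $\S^3\times\S^1$, foliated by spheres, $\pi_0\iota$ is not injective.
\end{proposition}

Here $m=\delta=1$, so the estimate in Theorem \ref{thm:main} cannot be improved in general either.

\begin{remark}
We do not compute the groups $\pi_k(\SA(L),\SC(L))$ of a closed manifold, a problem which involves no foliations and is open in general. We do not classify contact foliations on fibrations, or those with tight leaves.
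\end{remark}

The main task is to construct an overtwisted basis for a given family of contact foliations. Non--compact leaves contain overtwisted disks arbitrarily far away, a property studied in \cite{El2,PP}. We extract a disjoint transverse system of them by a general position argument, inspired by the tower lemma of Bonatti and Crovisier \cite{BC} and by Gutman's marker theorem \cite{Gu}. Compact leaves are treated by an induction on dimension in the spirit of Michael's selection theorem \cite{Mi}. Collections of disjoint disks play the role that they have in \cite{Ta}.

Section \ref{sec:prelim} fixes notation and states the h--principles we quote. Section \ref{sec:basis} proves the relative version of \cite[Theorem 1.6]{BEM} that we need. Sections \ref{sec:open} and \ref{sec:general} prove the two parts of Theorem \ref{thm:main}. Section \ref{sec:one} proves Theorem \ref{thm:one} and Proposition \ref{prop:sharp}.

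\section{Contact Foliations and Overtwisted Disks}\label{sec:prelim}

Let $W$ be a manifold, possibly open, with a foliation of codimension $c$ whose leaves are oriented and have dimension $2n+1$. A family of structures on $V$ parametrized by $P$ is regarded as one structure on $W=V\times P$, with leaves $L\times\{p\}$. We write $\Sat(X)$ for the union of the leaves that meet $X$. The word \emph{near} means in some neighbourhood of.

\subsection{Formal structures}

Forms and their differentials are leafwise. A foliated almost contact structure, or \emph{formal structure}, is a pair $\eta=(\alpha,\omega)$ of a 1--form and a 2--form with $\alpha\wedge\omega^n>0$. It is \emph{genuine} where $\omega=d\alpha$. All spaces carry the $C^\infty$ topology. These definitions differ from those of \cite{CPP,BEM} by contractible choices.

Fix a model $\Delta$ of the overtwisted disk of \cite{BEM}; it is a piecewise smooth $2n$--disk with a germ of contact structure. An overtwisted disk of $\eta$ is a contact embedding of this germ into a part of a leaf where $\eta$ is genuine. Every overtwisted manifold contains one \cite[Corollary 1.4]{BEM}. Every neighbourhood of $\Delta$ contains arbitrarily many overtwisted disks, disjoint from each other and from $\Delta$ \cite[Section 3]{BEM}.

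\begin{definition}
A \emph{cylinder} for $\eta$ with compact base $T\subset\R^c$ is an embedding $h$ into $W$ of a neighbourhood of $T\times\Delta$, such that each $h(\tau,\cdot)$ is an overtwisted disk. We write $\Delta_\tau=h(\tau\times\Delta)$ and identify the cylinder with $h(T\times\Delta)$. It \emph{covers} the leaves that contain some $\Delta_\tau$ with $\tau\in\Int T$.

A \emph{basis} for a set $X\subset W$ is a finite collection of pairwise disjoint cylinders that covers every leaf through $X$.
\end{definition}

By Gray's argument, an overtwisted disk persists under small perturbations, smoothly in parameters. The foliation is a product near such a disk. Hence, if $\eta$ is genuine near the disk in $W$, the disk is of the form $\Delta_\tau$, $\tau\in\Int T$, for some cylinder. In particular $\SC(V,\SF)$ is open in the space of leafwise 1--forms. A cylinder meets each leaf in a locally finite union of disks.

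\subsection{The quoted h--principles}

\begin{theorem}\label{thm:quoted}
Let $M$ be a $(2n+1)$--fold, $A\subset M$ a closed set, $P$ a compact manifold with corners, and $P_0\subset P$ a closed set. Let $\{\eta_p\}_{p\in P}$ be a family of formal structures on $M$ which is genuine near $E=(P\times A)\cup(P_0\times M)$. Assume one of the following.
\begin{enumerate}
\item[a.] Every point of $M\setminus A$ is the origin of a ray in $M\setminus A$ that is proper in $M$.
\item[b.] $M\setminus A$ is connected and relatively compact, and a fixed embedding $\Delta\subset M\setminus A$ is an overtwisted disk for all $\eta_p$.
\end{enumerate}
Then the family is homotopic to a genuine one. The homotopy is fixed near $E$ and, in case b., near $P\times\Delta$.
\end{theorem}

Case a. is Gromov's theorem \cite{Gr,EM}. Case b. is \cite[Theorem 1.2]{BEM}, in the fibered form proved in Section 3 of that article, where $\eta_p$ may depend on $p$ near $A$; the 3--dimensional case goes back to \cite{El}. General pairs $(P,P_0)$ follow from $(D^k,\partial D^k)$ by induction on handles.

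\section{h--Principle with a Basis}\label{sec:basis}

We need a version of \cite[Theorem 1.6]{BEM} in which the basis only has to cover the leaves where the structure is not yet genuine.

\subsection{Local model}

Let $N$ be a compact connected $(2n+1)$--fold with non--empty boundary, contained in a slightly larger manifold. Let $\{\eta_p\}_{p\in P}$ be a family for which a fixed $\Delta\subset\Int N$ is an overtwisted disk. A homotopy is \emph{allowed} if it is fixed outside $N$, near $P\times(\partial N\cup\Delta)$, and near $P_0\times N$.

\begin{lemma}\label{lem:local1}
Let $G\subset N$ be compact. If the family is genuine near $P\times(G\cap\partial N)$ and near $P_0\times G$, then an allowed homotopy makes it genuine near $P\times G$.
\end{lemma}
\begin{proof}
If $G=N$ this is Theorem \ref{thm:quoted}.b. Otherwise $G$ misses a point $x$ of the connected open set $N^\circ=\Int N\setminus\Delta$. Let $M$ be a small open neighbourhood of $G$ with $x\notin M$, and put $A=M\setminus N^\circ$. The family is genuine near $(P\times A)\cup(P_0\times M)$. A path in $N^\circ$ from a point of $M\setminus A$ to $x$ must leave $M$, so its initial part is a proper ray in $M$. Apply Theorem \ref{thm:quoted}.a. Then multiply the time of the homotopy by a function with compact support in $M$ which equals $1$ near $G$.
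\end{proof}

\begin{lemma}\label{lem:local2}
Let $G\subset N$ and $N'\subset\Int N$ be compact. Suppose that the family is genuine near $P\times G$ and near $P_0\times N'$. Then there is an allowed homotopy, through families genuine near $P\times G$, to a family genuine near $P\times(G\cup N')$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:local1}, applied to $G\cup N'$, gives an allowed homotopy with the required end. Make it stationary near both ends and regard it as a family over $P\times[0,1]$. Apply Lemma \ref{lem:local1} to this family and to $G$, relative to $(P_0\times[0,1])\cup(P\times\{0,1\})$.
\end{proof}

\subsection{Extension along the leaves}

\begin{proposition}\label{prop:extend}
Let $\eta$ be a formal structure on $W$, genuine near a closed set $G$. Suppose that $\eta$ has a basis for a compact set $X$, and let $U\supset X$ be open and saturated. Then $\eta$ is homotopic to a structure genuine near $G\cup X$, by a homotopy which has compact support in $U$ and is fixed near the basis.
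\end{proposition}
\begin{proof}
Add a closed neighbourhood of the basis to $G$ and remove its interior from $X$. Let $x\in X$. Its leaf $L$ contains a disk $\Delta_{\tau_0}$ of the basis with $\tau_0$ interior to the base. The complement in $L$ of all the disks of the basis is connected, so an arc joins $x$ to $\Delta_{\tau_0}$ and otherwise avoids them. A small compact connected neighbourhood $N\subset L$ of the arc and the disk has no holonomy. It therefore extends to a product chart $P\times N\subset U$, with $P$ a small cube about $\tau_0$, which agrees with the cylinder near $P\times\Delta$ and meets the basis nowhere else. Choose a smaller cube $P'\subset\Int P$ about $\tau_0$ and a compact neighbourhood $N'\subset\Int N$ of $x$.

Finitely many of the sets $P'\times N'$ cover $X$. It suffices to make $\eta$ genuine near $G\cup(P'\times N')$ by a homotopy which is supported in the interior of the chart and fixed near $P\times\Delta$. We can then add $P'\times N'$ to $G$ and pass to the next chart.

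Let $G_\tau\subset N$ be the slice of $G$ over $\tau\in P$. Triangulate $P$ with $P'$ as a subcomplex. For a simplex $\sigma$, let $G_\sigma$ be the union of the $G_\tau$ over the closed star of $\sigma$. If the triangulation is fine, then
\begin{equation}\label{eq:keep}
\eta\mbox{ is genuine near }\sigma\times G_\sigma\mbox{ for every simplex }\sigma.
\end{equation}
These sets cover $G$ in the chart, and $G_{\sigma'}\subset G_\sigma$ whenever $\sigma\subset\sigma'$.

We make $\eta$ genuine near $\sigma\times N'$ for the simplices of $P'$, in order of increasing dimension, preserving (\ref{eq:keep}). Suppose that the faces of $\sigma$ have been treated. Choose a compact set $\sigma^\circ$ in the relative interior of $\sigma$ such that $\eta$ is genuine near $P_0\times N'$, where $P_0$ is the closure of $\sigma\setminus\sigma^\circ$. Apply Lemma \ref{lem:local2} to $G_\sigma$ and $N'$, over a small neighbourhood of $\sigma$ and relative to $P_0$. Cut off the homotopy by a function of $\tau$ which equals $1$ near $\sigma^\circ$ and has compact support in the open star of $\sigma$. The result is genuine near $\sigma\times N'$. The only simplices affected are those $\sigma'\supset\sigma$, and for them (\ref{eq:keep}) is preserved because $G_{\sigma'}\subset G_\sigma$.
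\end{proof}

\subsection{Creating cylinders}

\begin{lemma}\label{lem:create}
Let $A\subset W$ be closed and saturated, let $E$ be the union of $A$ and finitely many cylinders, and let $Y\subset W\setminus A$ be compact. A homotopy fixed near $E$ deforms $\eta$ to a structure which has a basis for $Y$ disjoint from $E$.
\end{lemma}
\begin{proof}
Every leaf through $Y$ has points outside $E$. Choose finitely many foliation charts $\R^c\times\R^{2n+1}$ in $W\setminus E$, and a compact set $K\subset\R^c$ for each, such that every leaf through $Y$ contains a plaque over one of the sets $K$.

We choose disjoint transverse disks, one chart at a time. Those already chosen form a compact set which is nowhere dense in each plaque. Hence $K$ is covered by the interiors of finitely many closed disks $D$ such that $D\times\{y_D\}$ misses this set, for suitable distinct points $y_D$. Thicken all the transverse disks to disjoint boxes in $W\setminus E$. Formal structures are sections of a bundle with connected fibre, so any two are homotopic over a contractible set. We can thus deform $\eta$ near each box so that it contains a cylinder with base $D$.
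\end{proof}

\begin{proposition}\label{prop:basis}
Let $A\subset\Omega$ be compact saturated subsets of $W$. Suppose that $\eta$ is genuine near $A$ and has a basis for $A$. Then $\eta$ is homotopic, relative to $A$, to a structure which is genuine near $\Omega$ and has a basis for $\Omega$ containing the given one.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:create} to the set $Y$ of points of $\Omega$ whose leaves are not covered by the given basis. This enlarges it to a basis for $\Omega$. Then apply Proposition \ref{prop:extend}, with $G$ a small closed neighbourhood of $A$, $X=\Omega\setminus\Int G$ and $U=W\setminus A$.
\end{proof}

\begin{corollary}\label{cor:reduce}
A smooth map $(D^k,\partial D^k)\longrightarrow(\SA(V,\SF),\SC(V,\SF))$ can be deformed into $\SC(V,\SF)$, relative to $\partial D^k$, provided that the induced contact foliation on $V\times\partial D^k$ has a basis. In particular, $\iota$ is $0$--connected and $\iota_L$ is $1$--connected.
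\end{corollary}
\begin{proof}
Extend the family to $\R^k$, making it radially constant near $\partial D^k$, and thicken the basis radially. Apply Proposition \ref{prop:basis} with $A=V\times\partial D^k$ and $\Omega=V\times D^k$. The hypothesis is empty for $k=0$. On $L\times\partial D^1$, one disk in each component is a basis.
\end{proof}

\section{Non--compact Leaves}\label{sec:open}

\subsection{General position}

A transversal is a second countable $c$--manifold immersed in $W$ transversely to the leaves. Its pairs of points lying on a common leaf are covered by the graphs of countably many holonomy maps.

\begin{lemma}\label{lem:generic}
Let $u$ be a smooth function on an open subset of a transversal $\Sigma$. For a residual set of $v\in C^\infty(\Sigma)$, the set $\{u=v\}$ has at most $c$ points on each leaf.
\end{lemma}
\begin{proof}
Consider holonomy maps $\gamma_0,\ldots,\gamma_c$ and a compact set $K$ such that the $\gamma_j(K)$ are pairwise disjoint and lie in the domain of $u$. Countably many such data account for all $(c+1)$--tuples of distinct points on a common leaf. We require that
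$$\big((u-v)\circ\gamma_0,\ldots,(u-v)\circ\gamma_c\big):K\longrightarrow\R^{c+1}$$
have no zeros. This condition on $v$ is open. It is dense because the image has measure zero and we can add independent constants to $v$ on the sets $\gamma_j(K)$. Baire's theorem concludes the proof.
\end{proof}

Consequently, every compact subset of $\Sigma$ has arbitrarily small compact neighbourhoods whose boundary has at most $c$ points on each leaf.

\subsection{Markings}

A \emph{pool} is a finite collection of cylinders, which may intersect. Let $T=\bigsqcup T_i$ be the disjoint union of their bases. It is a compact subset of a transversal. Two distinct points $\sigma,\tau\in T$ \emph{clash} if $\Delta_\sigma\cap\Delta_\tau\neq\emptyset$. Points of the same base never clash, and the relation is closed.

Near each of their intersection points, two cylinders are foliation charts related by a holonomy map. By compactness there are finite sets $\Gamma_{ij}$ of holonomy maps $\gamma$, and compact sets $C_\gamma$ in their domains, such that
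\begin{equation}\label{eq:clash}
\sigma\in T_i\mbox{ and }\tau\in T_j\mbox{ clash}\ \Longrightarrow\ \sigma\in C_\gamma\mbox{ and }\tau=\gamma(\sigma)\mbox{ for some }\gamma\in\Gamma_{ij}.
\end{equation}
Thus each point clashes with at most $b=\sum|\Gamma_{ij}|$ others.

\begin{definition}
A \emph{marking} over a space $P$ is an open set $O\subset\Int T\times P$ such that no slice $O_p$ contains a clashing pair. It \emph{marks} a union of leaves if every slice meets each of these leaves. When $P$ is not mentioned, it is a point.
\end{definition}

A marking remains a marking when the pool is enlarged. For compact $P$, the following facts follow directly from compactness.
\begin{enumerate}
\item[M1.] The union of the leaves marked by $O$ is open. If it contains a compact set $X$, then the interior of some compact $C\subset O$ also marks $\Sat(X)$. When $P$ is a point, the cylinders over $C$ form a basis for $X$.
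\item[M2.] A compact subset of $\Int T\times P$ with no clashing pair in any slice has a neighbourhood which is a marking.
\end{enumerate}

Fix a Riemannian metric on $W$. Diameters of leaves refer to their intrinsic distance. In a compact saturated set, the leaves of finite diameter are exactly the compact ones.

\begin{proposition}\label{prop:marker}
Let $\Omega\subset W$ be compact and saturated, and suppose that each of its leaves is covered by a cylinder for $\eta$. There is a marking $O^*$ with the following property. For every $a$ there exists $R$ such that each leaf in $\Omega$ of diameter greater than $R$ contains more than $a$ points of $O^*$.
\end{proposition}
\begin{proof}
Call a subset of a transversal \emph{thin} if its number of points on a leaf is uniformly bounded. Finite unions and holonomy images of thin sets are thin. Choose a pool that covers all the leaves of $\Omega$. By Lemma \ref{lem:generic}, we may enlarge the bases $T_j$, and then the sets $C_\gamma$ in (\ref{eq:clash}), so that they have thin boundaries. Define successively the open sets
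$$O_j=\Int T_j\setminus\bigcup_{i<j}\ \bigcup_{\gamma\in\Gamma_{ij}}\gamma\big(C_\gamma\cap\overline{O_i}\big),\qquad O^*=\bigsqcup O_j.$$
By (\ref{eq:clash}), $O^*$ is a marking. The boundary $\partial O_j$ lies in the union of $\partial T_j$ and the sets $\gamma(\partial C_\gamma)$ and $\gamma(C_\gamma\cap\partial O_i)$ with $i<j$. By induction it is thin.

A point of $T_j$ lies in $O_j$, or in some $\gamma(C_\gamma\cap O_i)$, or in the thin set formed by $\partial T_j$ and the $\gamma(C_\gamma\cap\partial O_i)$. Hence there is a constant $b'$ such that every leaf $L$ satisfies
$$\#(T\cap L)\leq(1+b)\,\#(O^*\cap L)+b'.$$
By compactness there is $\ell$ such that each point of $\Omega$ is joined to $T$ by a leafwise path of length at most $\ell$. Leaves are connected, so $\operatorname{diam}L\leq2\ell\,\#(T\cap L)$ for $L\subset\Omega$. The two inequalities prove the statement.
\end{proof}

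\begin{proof}[Proof of Theorem \ref{thm:main}.a]
Consider a smooth map $(D^k,\partial D^k)\longrightarrow(\SA(V,\SF),\SC(V,\SF))$. The closed manifold $V\times\partial D^k$ has no compact leaves. Thus $O^*$ marks all its leaves and, by M1, it has a basis. Corollary \ref{cor:reduce} shows that all the relative homotopy classes are trivial.
\end{proof}

\section{Proof of the General Case}\label{sec:general}

The second part of Theorem \ref{thm:main} follows from the next result.

\begin{theorem}\label{thm:select}
Let $\xi$ be a contact foliation with overtwisted leaves on a closed manifold $W$. Suppose that the union $Z$ of the compact leaves has transverse dimension at most $e$, and that each compact leaf $L$ satisfies
$$\pi_j(\SA(L),\SC(L);\xi|_L)=0\quad\mbox{for }1\leq j\leq e+1.$$
Then $\xi$ has a basis for $W$.
\end{theorem}

The set $Z$ need not be closed, and its leaves can be arbitrarily large. Proposition \ref{prop:marker} takes care of the large leaves, but the meaning of large depends on the pool. The point of the proof is to find one pool that serves the compact leaves of all sizes.

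\subsection{Preliminaries}

Let $Z_R$ be the union of the leaves of diameter at most $R$, so that $Z=\bigcup Z_R$. Leafwise paths lift to nearby leaves, and leafwise geodesics of length at most $R$ form a compact set. It follows that $Z_R$ is closed and that lying on the same leaf is a closed relation on it. Hence the leaf space of $Z_R$ is compact Hausdorff, and $\Sat(C)\cap Z_R$ is closed for compact $C$.

Fix $O^*$ as in Proposition \ref{prop:marker}, with $\Omega=W$. From now on all pools contain the pool of $O^*$.

An \emph{extension} of a marking $f$ over $\partial D^k$ is a marking over $D^k$, possibly in a larger pool, that restricts to $f$. For $k=0$ it is just a marking. We shall use the following observation.
\begin{enumerate}
\item[M3.] Let $g$ be a marking over $D^k$. If $g$ and $f\cap g|_{\partial D^k}$ both mark $S$, then $f$ has an extension that marks $S$, in the same pool.
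\end{enumerate}
Indeed, use $g$ in the interior of a smaller disk, $f\cap g|_{\partial D^k}$ on its boundary, and $f$ on the remaining collar. The resulting set is open.

\subsection{Large leaves}

\begin{lemma}\label{lem:complete}
Given a pool and an integer $a$, there exists $R$ with the following property. Let $C\subset T\times P$ be closed, with no clashing pair in any slice. Let $O\subset C$ be a marking such that each slice of $C\setminus O$ has at most $a$ points on each leaf. Then
$$O^+=O\cup\{(\tau,p):\tau\in O^*\mbox{ and $\tau$ clashes with no point of }C_p\}$$
is a marking, and it marks $W\setminus Z_R$.
\end{lemma}
\begin{proof}
The set $O^+$ is open, since $T$ is compact and clashing is a closed relation. Its slices contain no clashing pair. Choose $R$ so that every leaf $L$ outside $Z_R$ has more than $ab$ points of $O^*$. If $O_p$ misses $L$, then $C_p$ has at most $a$ points on $L$. These clash with at most $ab$ points, so $O^+_p$ meets $L$.
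\end{proof}

\begin{lemma}\label{lem:large}
Let $f$ be a marking over $\partial D^k$ that marks $S$. For some $R_0$, it has an extension that marks $S\setminus Z_{R_0}$.
\end{lemma}
\begin{proof}
For $k=0$ take $O^*$. Otherwise write $f=\{u>0\}$ with $u$ smooth and $0\leq u\leq1/4$, extend $u$ radially to $p\neq0$, and put $\rho=1-|p|$. Apply Lemma \ref{lem:generic} in $W\times\R^k$ to the function $u/\rho-1$ on $\{0<\rho<1\}$. We obtain a smooth function $v$ on $T\times D^k$, with $|v|<1/2$, such that $\{u=\rho(1+v),\ \rho>0\}$ has at most $c+k$ points on each leaf $L\times\{p\}$. Over $\Int D^k$ set
$$O=\{u>\rho(1+v)\},\qquad C=\{u\geq\rho(1+v)\};$$
both are empty for $\rho>1/2$. Take $O^+$ from Lemma \ref{lem:complete} over $\Int D^k$, and $f$ over $\partial D^k$. The union is open, because the inequality $u>\rho(1+v)$ defines $f$ at $\rho=0$. It is the required extension.
\end{proof}

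\subsection{Compact leaves}

The hypothesis on the compact leaves enters only through the next lemma.

\begin{lemma}\label{lem:leaf}
Let $k\leq e$, and let $f$ be a marking over $\partial D^k$ that marks a compact leaf $L$. Then $f$ has an extension that marks $L$.
\end{lemma}
\begin{proof}
For $k=0$ take a cylinder that covers $L$. Suppose $k\geq1$. Only finitely many points $\tau\in T$ lie on $L$. Choose compact sets $P_\tau\subset\partial D^k$ with $\{\tau\}\times P_\tau\subset f$ whose interiors cover $\partial D^k$. The disks $\Delta_\tau$, placed over $P_\tau$ and thickened radially, are a basis for $L\times\partial D^k$ with respect to the constant family $\xi|_L$.

Proposition \ref{prop:basis} deforms the constant family over $D^k$, relative to $\partial D^k$, to a genuine family $\xi'_p$ with a basis that contains the given one. This deformation represents an element of $\pi_{k+1}(\SA(L),\SC(L);\xi|_L)=0$. Hence $\xi'_p$ is homotopic to the constant family through contact structures, relative to $\partial D^k$. Gray's theorem gives diffeomorphisms $\psi_p$ of $L$ which carry $\xi'_p$ to $\xi|_L$ and equal the identity for $p\in\partial D^k$.

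Transport the basis by $\psi_p$. We obtain a finite cover of $D^k$ by compact sets $P_i$, and contact embeddings
$$j_{i,p}:B\longrightarrow(L,\xi|_L),\qquad p\in P_i,$$
of a fixed compact neighbourhood $B$ of $\Delta$. They are continuous in $p$ and, for each $p$, their images are disjoint. For $p\in P_\tau$, the disk $\Delta_\tau$ is one of the $j_{i,p}(\Delta)$.

It remains to replace these moving disks by finitely many fixed ones. Choose disjoint overtwisted disks $\Delta^0,\ldots,\Delta^k$ in $\Int B\setminus\Delta$, and triangulate $D^k$. For each simplex $\sigma$, with barycentre $p_\sigma$, choose $i$ with $p_\sigma\in P_i$ and put $\Delta_\sigma=j_{i,p_\sigma}(\Delta^{\dim\sigma})$. The open stars $\operatorname{St}_\sigma$ of the points $p_\sigma$ in the barycentric subdivision cover $D^k$. Two distinct stars meet only if their simplices have different dimensions. By compactness, for a fine triangulation we have:
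\begin{itemize}
\item[-] $\Delta_\sigma\cap\Delta_{\sigma'}=\emptyset$ if $\sigma\neq\sigma'$ and $\operatorname{St}_\sigma$ meets $\operatorname{St}_{\sigma'}$,
\item[-] $\Delta_\sigma\cap\Delta_\tau=\emptyset$ if $\operatorname{St}_\sigma$ meets $P_\tau$.
\end{itemize}
Add to the pool a cylinder through each $\Delta_\sigma$, and denote by $\sigma$ the corresponding point of $\Int T$. Choose compact sets $P_\sigma\subset\operatorname{St}_\sigma$ that cover $D^k$. By M2, the union of all the sets $\{\sigma\}\times P_\sigma$ and $\{\tau\}\times P_\tau$ lies in a marking $g$. Both $g$ and $f\cap g|_{\partial D^k}$ mark $L$, and M3 applies.
\end{proof}

Two extensions $g_1,g_2$ of $f$ form a marking $g_1\cup g_2$ over the double of $D^k$, which we identify with $\partial D^{k+1}$.

\begin{lemma}\label{lem:glue}
Let $Y_1,Y_2\subset Z_R$ be closed and saturated, and let $g_i$ be an extension of $f$ that marks $Y_i$. If $g_1\cup g_2$ has an extension that marks $Y_1\cap Y_2$, then $f$ has an extension in the same pool that marks $Y=Y_1\cup Y_2$.
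\end{lemma}
\begin{proof}
View the extension of $g_1\cup g_2$ as a marking $H$ over $D^k\times[0,1]$, equal to $g_1$ and $g_2$ at the ends and to $f$ over $\partial D^k$. By M1 it marks an open saturated set $U\supset Y_1\cap Y_2$. The leaf space of $Y$ is compact Hausdorff. Hence there is a continuous $\varphi:W\longrightarrow[0,1]$ which is constant on each leaf of $Y$, equals $0$ on $Y_1\setminus U$, and equals $1$ on $Y_2\setminus U$.

Consider the open set
$$O=\{(\tau,p):(\tau,p,\varphi(\tau))\in H\}.$$
It restricts to $f$ over $\partial D^k$. Each slice meets every leaf of $Y$ and has no clashing pair on such a leaf. By compactness, there is a compact $C\subset O$, lying on the leaves of $Y$, each slice of which meets all these leaves. By M2, a small neighbourhood of $C$ in $O$ is a marking. Apply M3.
\end{proof}

\subsection{Induction on the transverse dimension}

We use three facts about separable metric spaces \cite[Chapter III]{HW}. Given a subset of dimension at most $r$, every point has arbitrarily small neighbourhoods whose boundaries meet it in dimension at most $r-1$. A countable union of closed sets of dimension at most $r$ has dimension at most $r$. Finally, the dimension of a product of non--empty spaces is at most the sum of the dimensions.

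\begin{proposition}\label{prop:uniform}
Let $S\subset Z$ be a saturated set of transverse dimension at most $r$, with $S\cap Z_R$ closed for all $R$. Let $f$ be a marking over $\partial D^k$ that marks $S$, where $k+r\leq e$. Then there is a single pool in which, for every $R$, $f$ has an extension that marks $S\cap Z_R$.
\end{proposition}
\begin{proof}
We use induction on $r$. For $r=-1$ the set $S$ is empty and M3 applies with $g=\emptyset$. Suppose $r\geq0$. Call a compact subset $C$ of a transversal \emph{good} if $\dim(\partial C\cap S)\leq r-1$. Every point of a transversal has arbitrarily small good neighbourhoods.

\medskip\noindent\emph{Claim.} Let $C$ be good, and let $S'\subset S$ be saturated with $S'\cap Z_R$ closed for all $R$. Suppose that $f$ has an extension $g$ that marks $\Sat(C)$ and an extension $g'$ that marks $S'\setminus\Sat(\Int C)$. Then there is a single pool in which, for every $R$, $f$ has an extension that marks $S'\cap Z_R$.

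\medskip To prove the Claim, put $S''=(S'\cap\Sat(C))\setminus\Sat(\Int C)$. Each $S''\cap Z_R$ is closed, and $S''\subset\Sat(\partial C\cap S)$. On any transversal, the latter set is a countable union of holonomy images of compact subsets of $\partial C\cap S$. So $S''$ has transverse dimension at most $r-1$. The marking $g\cup g'$ over $\partial D^{k+1}$ marks $S''$. By induction there is a single pool in which, for every $R$, it has an extension that marks $S''\cap Z_R$. The Claim follows from Lemma \ref{lem:glue} with
$$Y_1=S'\cap Z_R\cap\Sat(C),\qquad Y_2=(S'\cap Z_R)\setminus\Sat(\Int C).$$

Now take from Lemma \ref{lem:large} an extension $g_0$ that marks $S\setminus Z_{R_0}$, and put $Y=S\cap Z_{R_0}$. Since $k\leq e$, Lemma \ref{lem:leaf} and M1 give good sets $C_1,\ldots,C_s$ and extensions $g_1,\ldots,g_s$ such that $g_i$ marks $\Sat(C_i)$ and the sets $\Sat(\Int C_i)$ cover $Y$. Consider the closed saturated sets
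$$S_i=Y\setminus\bigcup_{j>i}\Sat(\Int C_j),\qquad S_0=\emptyset,\quad S_s=Y.$$
Suppose that some extension marks $S_{i-1}=S_i\setminus\Sat(\Int C_i)$. The Claim, applied to $C_i$ and $S_i$ with $R=R_0$, gives an extension that marks $S_i$. We thus obtain an extension $g$ that marks $Y$, and therefore an open saturated set $U\supset Y$.

Choose a good set $C\subset U$, a finite disjoint union of small ones, such that $Y\subset\Sat(\Int C)$. Then $g$ marks $\Sat(C)$ and $g_0$ marks $S\setminus\Sat(\Int C)$. The Claim with $S'=S$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Proposition \ref{prop:uniform}, with $S=Z$ and $k=0$, gives one pool in which every $Z_R$ has a marking. Let $R$ be the number provided by Lemma \ref{lem:complete} for this pool and $a=c$. Take a marking of $Z_R$. By M1 and Lemma \ref{lem:generic}, it contains a compact set $C$ such that $O=\Int C$ marks $Z_R$ and $\partial C$ has at most $c$ points on each leaf. Then $O^+$ marks all of $W$, and M1 yields a basis.
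\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.b]
We may assume that there are compact leaves. The map $\iota$ is 0--connected by Corollary \ref{cor:reduce}. Let $1\leq k\leq m-\delta$, and consider a smooth map $(D^k,\partial D^k)\longrightarrow(\SA(V,\SF),\SC(V,\SF))$. The compact leaves of $W=V\times\partial D^k$ are copies of those of $V$. Their union has transverse dimension at most $e=\delta+k-1$, and $e+1\leq m$. Theorem \ref{thm:select} provides a basis, and Corollary \ref{cor:reduce} deforms the map into $\SC(V,\SF)$. The argument uses only the components of $\SA(L)$ that contain the restrictions of the family.
\end{proof}

Corollary \ref{cor:count} follows, since a countable set has dimension at most $0$.

\section{Codimension One}\label{sec:one}

Write $\SA=\SA(V,\SF)$. For a closed saturated set $Y\subset V$, let $\SU(Y)\subset\SA$ consist of the pairs $(\alpha,\omega)$ such that
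\begin{equation}\label{eq:adm}
\alpha\wedge\big((1-t)\omega+t\,d\alpha\big)^n>0\quad\mbox{on $Y$, for all }t\in[0,1],
\end{equation}
and such that $\alpha$ is overtwisted on each leaf of $Y$. This is an open subset of $\SA$. Moving $\omega$ linearly to $d\alpha$ retracts $\SU(V)$ onto $\SC(V,\SF)$. For a closed manifold $L$, regarded as a single leaf, denote the analogous open set by $\SU_L\subset\SA(L)$.

\subsection{Localization at the compact leaves}

The following statement holds in any codimension.

\begin{proposition}\label{prop:localize}
If $Z$ is closed, then $\SU(V)\longrightarrow\SU(Z)$ is a weak homotopy equivalence.
\end{proposition}
\begin{proof}
Consider a map $(D^k,\partial D^k)\longrightarrow(\SU(Z),\SU(V))$. By openness we may suppose that it is smooth and defined near $D^k\subset\R^k$. It is a formal structure $\eta$ near $\Omega=V\times D^k$ that satisfies (\ref{eq:adm}) on
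$$A=(Z\times D^k)\cup(V\times\partial D^k).$$
Move $\omega$ linearly to $d\alpha$ near $A$. This is a homotopy of maps of pairs, after which $\eta$ is genuine near a closed neighbourhood $G$ of $A$. All further homotopies will be fixed on $A$.

Finitely many cylinders, not necessarily disjoint, cover the leaves of $A$. Lemma \ref{lem:create} preserves them and creates cylinders that cover the remaining leaves of $\Omega$. Proposition \ref{prop:marker} now applies. The compact set $X=\Omega\setminus\Int G$ meets only non--compact leaves, so by M1 it has a basis. Apply Proposition \ref{prop:extend}, taking for $U$ the union of the leaves outside $A$ that this basis covers. The result is genuine near $\Omega$. Each leaf of $\Omega$ either contains a disk of the basis or is unchanged by this last homotopy, and so it is overtwisted.
\end{proof}

\subsection{Slabs}

Assume the hypotheses of Theorem \ref{thm:one}, and fix a vector field transverse to $\SF$. A \emph{slab} is an embedded $L\times I$, with $I$ a compact interval, such that the segments $\{x\}\times I$ are flow lines and every compact leaf that meets the slab is a slice $L\times\{t\}$.

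\begin{lemma}\label{lem:slab}
The set $Z$ is closed, and it lies in the interior of a finite disjoint union of slabs.
\end{lemma}
\begin{proof}
The first statement is Haefliger's theorem \cite{Ha}. Let $L$ be a compact leaf and $J$ a short flow line through it, with coordinate $t$ vanishing on $L$. The holonomy of $L$ is generated by finitely many increasing maps of $J$. If one of them moves a point $t$ close to $0$, then the iterates of this map or of its inverse give infinitely many points of the same leaf between $0$ and $t$. That leaf is not compact. Hence every compact leaf passing close to $L$ is a graph over $L$.

Extend $t$ by holonomy to first integrals over the sets of a finite cover of $L$, and patch them with a partition of unity on $L$. The resulting function increases along the flow and is constant on the nearby compact leaves. So $L$ has a slab neighbourhood.

It follows that each component of $Z$ fibres over a point, an interval or a circle. In the last case it would be open in $V$, and all leaves would be compact. Therefore it is a leaf or a product $L\times[t_0,t_1]$, and the construction above, applied at its ends, gives it a slab neighbourhood. The boundary slices can be chosen outside $Z$, so that the slab meets $Z$ in a set which is open and closed in $Z$. Finitely many of these sets cover $Z$. Make them disjoint by removing from each the preceding ones, and cover each of the resulting compact sets by finitely many disjoint thin subslabs.
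\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Passing to subslabs, choose neighbourhoods $N_1\supset N_2\supset\cdots$ of $Z$ with intersection $Z$. Each is a finite disjoint union of slabs, and each of these slabs contains a compact leaf. On a slab $L\times I$, projection along the flow identifies $T\SF$ with the tangent bundle of the slices. A formal structure thus restricts to a smooth path in $\SA(L)$, and we obtain a Serre fibration
$$\SA\longrightarrow\prod_{L\times I\subset N_\nu}C^\infty(I,\SA(L)),$$
with one factor for each slab of $N_\nu$. Let $\SU_\nu$ be the preimage of $\prod C^\infty(I,\SU_L)$. These open sets increase with $\nu$. Their union is $\SU(Z)$, because each $\SU_L$ is open. For large $\nu$ we have $\xi\in\SU_\nu$. As the intervals are contractible, for $k\geq1$ restriction to one compact leaf in each slab gives
\begin{equation}\label{eq:prod}
\pi_k(\SA,\SU_\nu;\xi)\cong\prod_{L\times I\subset N_\nu}\pi_k(\SA(L),\SC(L);\xi|_L).
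\end{equation}
By Proposition \ref{prop:localize}, the direct limit of the left--hand side is $\pi_k(\SA,\SC(V,\SF);\xi)$. For $k=1$ the right--hand side is trivial by Corollary \ref{cor:reduce}. Since $\iota$ is 0--connected, it is 1--connected.

Let $k\geq2$. The path of structures defined by $\xi$ on a thin slab identifies the groups of all the compact leaves in it. This defines $\Pi_k$. The right--hand side of (\ref{eq:prod}) is the group of sections of $\Pi_k$ that are constant on each slab of $N_\nu$. By compactness, every locally constant section is of this form for large $\nu$, which proves the isomorphism. Finally, (\ref{eq:prod}) shows that $H^0(Z/\SF;\Pi_k)$ surjects onto the group of each compact leaf. This proves the last statement.
\end{proof}

\subsection{Fibrations over the circle}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By \cite{Vo}, there is an overtwisted structure $\xi_{-1}$ on $\S^3$ whose group of coorientation--preserving contactomorphisms has $\pi_0\cong\Z_2\oplus\Z_2$. The group $\operatorname{Diff}_+(\S^3)$ is connected \cite{Ce}, so Gray's theorem gives a surjection
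$$\pi_1(\SC(\S^3),\xi_{-1})\longrightarrow\Z_2\oplus\Z_2.$$
On the other hand $\SA(\S^3)\simeq\Map(\S^3,\S^2)$. The fundamental group of each of its components is a quotient of $\pi_4(\S^2)=\Z_2$. Hence some smooth loop at $\xi_{-1}$ is contractible in $\SA(\S^3)$ but not in $\SC(\S^3)$.

This loop and the constant loop define two contact foliations on $\S^3\times\S^1$. Their leaves are overtwisted, and they are homotopic as foliated almost contact structures. A homotopy between them through contact foliations would contract the loop in $\SC(\S^3)$, which is impossible.
\end{proof}

\end{document}
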